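\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CH}{\mathcal H}
\newcommand{\CF}{\mathcal F}
\newcommand{\SH}{\mathscr H}
\newcommand{\SL}{\mathscr L}
\newcommand{\bn}{\mathbf n}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\uD}{\mathrm D}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}

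\begin{document}
\title{Relaxation of the Helfrich functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Helfrich energy with nonzero spontaneous curvature fails to be lower semi-continuous under varifold convergence once the genus is allowed to grow. An explicit correction is introduced, which depends only on the multiplicity of the limit and on the position of the enclosed region. The corrected functional is shown to be lower semi-continuous on the whole space of volume varifolds. At every $W^{2,2}$ Lipschitz immersion, whatever its self-intersections, it is the limit of the Helfrich energies of suitable smoothly embedded surfaces, and hence equals the lower semi-continuous envelope. As applications, the corrected functional is minimised for all parameters, and the least Helfrich energy of embedded surfaces of arbitrary genus is computed in the limit of small volume. The optimal shapes are multiply covered spheres whose number of layers jumps at explicit thresholds.
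\end{abstract}
\maketitle

\section{Introduction}

Lipid membranes are not confined to simple topologies. Michalet--Bensimon--Fourcade \cite{MBF} observed vesicles made of nearby concentric membranes joined by necks, and the envelope of a cell nucleus is a double membrane with a great number of pores. In the model of Canham \cite{Canham} and Helfrich \cite{Helfrich}, a closed membrane $\Sigma\subset\R^3$ of given area $\CA(\Sigma)$ and enclosed volume $\CV(\Sigma)$ minimises
\[
\CH_{c_0}(\Sigma):=\frac14\int_\Sigma|H-c_0n|^2\ud\mu .
\]
Here $H$ is the mean curvature vector (of length $2$ on the unit sphere), $n$ is the inner unit normal, and $c_0\in\R$ is the \emph{spontaneous curvature}. As in \cite{Scharrer}, no Gauss curvature term is included. The case $c_0=0$ is the Willmore functional $\CW$, which is lower semi-continuous under varifold convergence.

For $c_0\ne0$ this property is lost. R\"oger noticed this by means of the constant mean curvature surfaces of Gro{\ss}e-Brauckmann \cite{GB}; see the account in \cite[Section 1.1]{Scharrer}. Scharrer \cite[Examples 4.8, 4.10]{Scharrer} gave compact examples for both signs of $c_0$, in which two sheets save energy by being joined through more and more necks. He also proved that a bound on the genus restores lower semi-continuity. Without such a bound, one faces the following question.

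\begin{quote}
\emph{Relaxation Problem.} Given a limit shape, find the least energy with which it can be approximated by smoothly embedded surfaces.
\end{quote}

The natural limit shapes are the \emph{volume varifolds} $(V,E)$ of \cite{Scharrer}; see Definition~\ref{def:vv}. They consist of a membrane $V$, with support $K$, integer multiplicity $\theta$ and square integrable mean curvature, and of an enclosed open set $E\subset\R^3\setminus K$ whose reduced boundary is the set where $\theta$ is odd. Denote by $\bn_E$ the inner normal of $E$, extended by zero off the reduced boundary. The Helfrich energy is then
\begin{equation}\label{eq:H}
\CH_{c_0}(V,E)=\CW(V)-\frac{c_0}2\int_K\langle H,\bn_E\rangle\ud\SH^2+\frac{c_0^2}4\int_K\theta\ud\SH^2 .
\end{equation}
Let
\begin{equation}\label{eq:U}
U:=\begin{cases}E&\text{for }c_0\ge0,\\ \R^3\setminus(K\cup E)&\text{for }c_0<0,\end{cases}
\qquad
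\sigma(x):=2\lim_{r\to0+}\frac{\SL^3(U\cap B_r(x))}{\SL^3(B_r(x))}.
\end{equation}
At almost every point of $K$, the number $\sigma\in\{0,1,2\}$ counts the sides of the membrane that face $U$, and $\theta-\sigma$ is even and nonnegative. Replacing $\theta$ by $\sigma$ in the last term of \eqref{eq:H} gives the functional
\begin{equation}\label{eq:F}
\CF_{c_0}(V,E):=\CH_{c_0}(V,E)-\frac{c_0^2}4\int_K(\theta-\sigma)\ud\SH^2 ,
\end{equation}
which agrees with $\CH_{c_0}$ on embedded surfaces. The main result reads as follows.

\begin{theorem}\label{T}
Suppose $c_0\in\R$ and $(V,E)$ is a volume varifold. Then the following hold.
\begin{enumerate}[\upshape(1)]
\item\label{T:lsc} If $(V_k,E_k)$ are volume varifolds of uniformly bounded area converging to $(V,E)$, then
\[
\CF_{c_0}(V,E)\le\liminf_{k\to\infty}\CF_{c_0}(V_k,E_k)\le\liminf_{k\to\infty}\CH_{c_0}(V_k,E_k).
\]
\item\label{T:rec} If $(V,E)$ is induced by a $W^{2,2}$ Lipschitz immersion of a closed surface, then there exist compact $2$-dimensional $C^\infty$-submanifolds $\Sigma_k$ of $\R^3$ converging to $(V,E)$ such that
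\[
\lim_{k\to\infty}\CA(\Sigma_k)=\CA(V),\qquad\lim_{k\to\infty}\CH_{c_0}(\Sigma_k)=\CF_{c_0}(V,E).
\]
If $K$ is connected, the $\Sigma_k$ can be chosen connected.
\end{enumerate}
\end{theorem}

\begin{remark*}
The closed surface in \eqref{T:rec} may be disconnected or nonorientable, and the immersion may cross and cover itself in any way. On this class the relaxation problem is solved by \eqref{eq:F}. In particular, for $c_0\neq0$ the functional $\CH_{c_0}$ is lower semi-continuous at such a varifold if and only if $\theta=\sigma$ almost everywhere. Part \eqref{T:rec} is not claimed for branched immersions or more general volume varifolds. For those it is left open, even when $c_0=0$.
\end{remark*}

The direct method now applies with neither a genus bound nor an energy condition.

\begin{cor}\label{C}
Suppose $c_0\in\R$, $a_0,v_0>0$, and $36\pi v_0^2\le a_0^3$. Then $\CF_{c_0}$ attains its infimum among all volume varifolds with connected support, area $a_0$, and volume $v_0$.
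\end{cor}

Earlier semi-continuity results for $c_0\ne0$ concern situations in which no energy is lost. They cover immersed spheres \cite{MS}, minimising sequences of fixed genus \cite{Eichmann}, limits of unit density when $c_0\le0$ \cite[Lemma 3.8]{Scharrer}, and limits of unit density surfaces with $L^2$-bounded second fundamental forms \cite[Theorem 7.6]{Scharrer}. Control of the full second fundamental form also underlies \cite{BM,BLS}. For $c_0=0$, Sch\"atzle \cite{Schatzle09} proved lower semi-continuity at smooth limits under convergence of currents.

\subsection{Lower semi-continuity}
Formula \eqref{eq:F} says that a sheet facing $U$ keeps its share of the spontaneous curvature energy, while all other sheets can get rid of theirs. The sheets facing $U$ thus have to be singled out, although without curvature bounds there is no decomposition into sheets. This is done by the distance function $d$ to $K$, restricted to $U$. Its Laplacian near $K$ records the mean curvature of exactly these sheets, and the integral of $(\Delta d+\lambda)_+^2$ over a tube of fixed width is lower semi-continuous. A computation in the manner of Heintze--Karcher \cite{HK} bounds the tube integral by a surface integral, with an error that involves the mean curvature only. To carry this out for varifolds, one has to know that null sets of $K$ are invisible to $d$. This Lusin property is proved in Section~\ref{sec:balls}.

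\subsection{Recovery sequences}
The remaining $\theta-\sigma$ sheets are grouped into pairs. The two sheets of a pair are corrugated in opposite directions, so that they cross along many parallel lines and enclose thin cushions with the preferred mean curvature. It then remains to show that self-intersections can be removed at no cost. Double curves are replaced by Scherk's singly periodic surfaces, a device known from the construction of minimal surfaces \cite{Kapouleas}. Triple points are replaced by the minimal projective plane with three flat ends of Bryant and Kusner \cite{Bryant,Kusner}. There is no counterpart for planar curves, where transversal crossings cannot be approximated by embedded curves of bounded elastic energy \cite{BDP}.

\subsection{Vesicles of small volume}
Let $\eta(c_0,a_0,v_0)$ be the infimum of $\CH_{c_0}$ over all compact connected $2$-dimensional $C^\infty$-submanifolds of $\R^3$, of any genus, with area $a_0$ and volume $v_0$. Both parts of Theorem~\ref{T} enter the next result.

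\begin{theorem}\label{T:thin}
Suppose $c_0\in\R$ and $a_0>0$. Then
\begin{equation}\label{eq:thin}
\lim_{v_0\to0+}\eta(c_0,a_0,v_0)=\min_{j\in\{1,2,\dots\}}\Bigl(8\pi j+\frac{\min\{c_0,0\}^2a_0}{4j}\Bigr).
\end{equation}
If $\Sigma_k$ are admissible surfaces of area $a_0$ whose volumes tend to $0$ and whose energies tend to this value, then after translations a subsequence converges to a round sphere of multiplicity $2j$, where $j$ attains the minimum. If $c_0>0$ or $c_0^2a_0>64\pi$, the genus of $\Sigma_k$ tends to infinity.
\end{theorem}

For $c_0>0$ the limit is $8\pi$, however large $c_0$ is. For $c_0<0$, a sphere with $2j$ layers is optimal precisely when $32\pi j(j-1)\le c_0^2a_0\le32\pi j(j+1)$, and the limit grows linearly in $|c_0|$. Under any fixed genus bound, the corresponding lower limit is at least $8\pi+c_0^2a_0/4$.

\section{Preliminaries}

This section fixes the notation and states the known results that will be used. Lebesgue and Hausdorff measures are denoted by $\SL^3$ and $\SH^2$, and $t_+:=\max\{t,0\}$.

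\subsection{Volume varifolds}
For an integral $2$-varifold $V$ in $\R^3$, denote by $\mu$ its weight measure, and let $K:=\spt\mu$, $\theta:=\Theta^2(\mu,\cdot)$, and $\CA(V):=\mu(\R^3)$. The symbols $\top$, $\bot$, and $\Div_V$ refer to the approximate tangent plane. The mean curvature $H$ is defined by
\begin{equation}\label{eq:first}
\int\Div_VX\ud\mu=-\int\langle H,X\rangle\ud\mu\qquad\text{for }X\in C^1_c(\R^3,\R^3),
\end{equation}
and $\CW(V):=\frac14\int|H|^2\ud\mu$.

\begin{definition}\label{def:vv}
A \emph{volume varifold} is a pair $(V,E)$ such that $V$ is an integral $2$-varifold in $\R^3$ with $\CA(V)<\infty$ and $H\in L^2(\mu,\R^3)$, and $E$ is a set of finite volume and finite perimeter whose reduced boundary equals $\{\theta\text{ odd}\}$ up to an $\SH^2$-null set. Its volume is $\SL^3(E)$.

A sequence $(V_k,E_k)$ \emph{converges} to $(V,E)$ if $V_k\to V$ as varifolds and $\chi_{E_k}\to\chi_E$ in $L^1(\R^3)$. It converges \emph{strongly} if in addition $\CA(V_k)\to\CA(V)$ and $\CW(V_k)\to\CW(V)$.
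\end{definition}

By \cite[Proposition 3.6]{Scharrer}, this is equivalent to \cite[Definition 3.1]{Scharrer}. The oriented varifold used there gives the two unit normals $\pm\nu$ the multiplicities $\frac12(\theta\pm\langle\bn_E,\nu\rangle)$, and its Helfrich energy is \eqref{eq:H}. As it is determined by $(V,E)$, the above convergence implies that of the oriented varifolds.

Let $(V,E)$ be a volume varifold. By the same proposition, $K$ is compact, $\theta\ge1$ everywhere on $K$, $\mu=\theta\,\SH^2\llcorner K$, and $H=H^\bot$ almost everywhere. Since $\chi_E$ is essentially constant on each component of $\R^3\setminus K$, the set $E$ will always be taken to be a union of such components. Simon's monotonicity identity (see \cite{Simon93} and \cite[Appendix A]{KS}) gives, for $x\in K$, $r>0$, and a universal constant $C_0$,
\begin{gather}
\pi\theta(x)+\int\Bigl|\frac{H(y)}4+\frac{(y-x)^\bot}{|y-x|^2}\Bigr|^2\ud\mu(y)=\frac{\CW(V)}4,\label{eq:LY}\\
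\mu(B_r(x))\le C_0\CW(V)r^2,\qquad\int\frac{|(y-x)^\bot|^2}{|y-x|^4}\ud\mu(y)\le\CW(V),\label{eq:upper}\\
\frac1{C_0}\le\frac{\mu(B_r(x))}{r^2}+\int_{B_r(x)}|H|^2\ud\mu.\label{eq:lower}
\end{gather}

\begin{theorem}[{Menne \cite[Theorem 1]{Menne13}}]\label{thm:Menne}
There are countably many $2$-dimensional $C^2$-submanifolds $S_j$ of $\R^3$ that cover $\mu$-almost all of $K$, and $H$ equals the mean curvature vector of $S_j$ at $\mu$-almost every point of $S_j$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.8]{Scharrer} and its proof}]\label{lem:compact}
Suppose $(V_k,E_k)$ are volume varifolds with connected supports, $0\in E_k$, and $\sup_k(\CA(V_k)+\CW(V_k))<\infty$. Then the supports lie in a fixed ball, and a subsequence converges to a volume varifold with connected support.
\end{lemma}

\begin{lemma}\label{lem:strong}
The functional $\CH_{c_0}$ is continuous under strong convergence.
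\end{lemma}

\begin{proof}
For $Y\in C^1_c(\R^3,\R^3)$, one has $\int\langle Y,\bn_{E_k}\rangle\ud\SH^2\to\int\langle Y,\bn_E\rangle\ud\SH^2$ by the divergence theorem, and $\int|H_k-Y|^2\ud\mu_k\to\int|H-Y|^2\ud\mu$ by \eqref{eq:first}. The last integral can be made arbitrarily small. By the Cauchy--Schwarz inequality, the middle term of \eqref{eq:H} converges.
\end{proof}

\subsection{Lipschitz immersions}\label{sec:imm}
Let $M$ be a closed surface with a smooth reference metric, not necessarily connected or orientable. A \emph{Lipschitz immersion} is a map $f\in W^{2,2}\cap W^{1,\infty}(M,\R^3)$ such that, for some $c>0$, $|\mathrm df(v)|\ge c|v|$ for all tangent vectors $v$ at almost every point. It has an area measure $\mu_f$ and a mean curvature vector $H_f\in L^2(\mu_f,\R^3)$. It induces an integral varifold $V_f$ whose multiplicity is almost everywhere the number of preimages.

Outside sets of arbitrarily small measure, $f$ agrees to second order with $C^2$-maps. Moreover, two $C^2$-surfaces have the same mean curvature vector almost everywhere on their intersection. Hence $H_f=H\circ f$ almost everywhere, where $H$ is the mean curvature of $V_f$. In particular, $4\CW(V_f)=\int_M|H_f|^2\ud\mu_f$.

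The push forward of $M$ is a rectifiable cycle modulo $2$, so it bounds a unique bounded set $E_f$, cf.\ \cite[4.2.26]{Federer}. The pair $(V_f,E_f)$ is the volume varifold \emph{induced} by $f$. Energies and convergence of immersions refer to this pair. If $g$ is another Lipschitz immersion of $M$, the homotopy formula shows that
\begin{equation}\label{eq:homotopy}
\text{$E_f$ and $E_g$ agree outside the union of the segments $[f(p),g(p)]$, $p\in M$.}
\end{equation}
If $\im f$ is connected, then this is witnessed by finitely many identities $f(p)=f(p')$ between points of different components of $M$. The points involved will be called \emph{contact points}.

\begin{lemma}\label{lem:smooth}
Every Lipschitz immersion $f$ is a strong limit of smooth immersions. They can be chosen with connected image if $\im f$ is connected.
\end{lemma}

\begin{proof}
Let $f_\delta$ be obtained by mollification in charts and a partition of unity. Then $f_\delta\to f$ uniformly and in $W^{2,2}$, with bounded differentials. By the Poincar\'e inequality in dimension two, the mean of $|\mathrm df-\mathrm df_\delta(p)|^2$ over a coordinate disc $B_\delta(p)$ tends to $0$ uniformly in $p$. Thus the $\mathrm df_\delta$ are uniformly injective for small $\delta$, and the convergence is strong. The values at the contact points are restored by corrections that tend to $0$ in $C^2$.
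\end{proof}

\begin{remark*}
This argument goes back to Schoen--Uhlenbeck \cite{SU}; see also \cite{KL}.
\end{remark*}

\section{Touching balls}\label{sec:balls}

In this section, the balls that touch the support of a volume varifold $(V,E)$ are studied. They exist at almost every point (Lemma~\ref{lem:K0}), and the centres of those touching in a null set form a null set (Proposition~\ref{prop:N}). Abbreviate
\[
\omega(x,r):=r+\Bigl(\int_{B_r(x)}|H|^2\ud\mu\Bigr)^{1/2}.
\]
By \eqref{eq:upper}, $\omega(x,r)\to0$ uniformly in $x\in K$ as $r\to0$, and
\begin{equation}\label{eq:L1}
\int_{B_r(x)}(1+|H|)\ud\mu\le Cr\,\omega(x,r).
\end{equation}

\begin{lemma}\label{lem:mean}
Suppose $x\in K$, $0<r\le1$, and $u$ is of class $C^2$ near $\bar B_r(x)$ with $|\uD u|+|\uD^2u|\le L$. Then
\[
u_+(x)\le\frac{C_1}{r^2}\int_{B_r(x)}u_+\ud\mu+C_1\,\omega(x,r)\Bigl(r+\sup_{K\cap B_r(x)}u_+\Bigr),
\]
where $C_1$ depends only on $L$ and $\CW(V)$.
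\end{lemma}

\begin{proof}
Assume $x=0$. Let $h=\gamma\circ u$, where $\gamma\ge0$ is smooth and convex with $0\le\gamma'\le1$. The weighted monotonicity formula \cite[\S18]{Simon83}, obtained by testing \eqref{eq:first} with radial cut-offs of $h(y)y$, states that in the sense of distributions
\begin{equation}\label{eq:weighted}
\frac{\mathrm d}{\mathrm dt}\Bigl(\frac1{t^2}\int_{B_t}h\ud\mu\Bigr)\ge\frac1{t^3}\int_{B_t}\langle y,\nabla^\top h+hH\rangle\ud\mu .
\end{equation}
Convexity gives $\Div_V\nabla h\ge-2L$. Testing \eqref{eq:first} with $\frac12(t^2-|y|^2)_+\nabla h$ and using \eqref{eq:L1} therefore yields
\[
\int_{B_t}\langle y,\nabla^\top h\rangle\ud\mu\ge-Ct^2\int_{B_t}(1+|H|)\ud\mu\ge-Ct^3\omega(0,r)\qquad\text{for }0<t<r .
\]
Moreover, by $H=H^\bot$, Fubini's theorem, and \eqref{eq:upper},
\[
\int_0^r\frac1{t^3}\int_{B_t}h|\langle y,H\rangle|\ud\mu\ud t\le\frac12\int_{B_r}h|H|\frac{|y^\bot|}{|y|^2}\ud\mu\le C\omega(0,r)\sup_{K\cap B_r}h .
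\]
Integrate \eqref{eq:weighted} over $(0,r)$, use $\theta(0)\ge1$, and let $\gamma(t)\to t_+$ uniformly.
\end{proof}

\begin{lemma}\label{lem:K0}
There is a Borel set $K_0\subset K$ with $\mu(K\setminus K_0)=0$, which is a disjoint union of Borel sets $K_{0,j}\subset S_j$, such that the following hold for $x\in K_{0,j}$.
\begin{enumerate}[\upshape(1)]
\item The set $K\cap S_j$ has density $1$ in $S_j$ at $x$, and $H(x)$ is the mean curvature vector of $S_j$.
\item For both unit normals $n$ of $S_j$ at $x$, there is $t>0$ with $B_t(x+tn)\cap K=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Menne} and differentiation of measures, almost every $x\in K\cap S_j$ satisfies (1) as well as
\[
\mu(B_r(x)\setminus S_j)=o(r^2),\qquad\omega(x,r)=O(r)\qquad\text{as }r\to0 .
\]
Let $u$ be a signed distance to $S_j$ near $x$, and let $m(r):=\sup_{K\cap B_r(x)}|u|$. Lemma~\ref{lem:mean}, applied to $\pm u$ at the points of $K\cap B_r(x)$, gives $m(r)\le\frac18m(2r)+Cr^2$ for small $r$. By iteration, $m(r)=O(r^2)$. Hence every $y\in K$ near $x$ has distance $O(|y-x|^2)$ from the affine tangent plane of $S_j$ at $x$. This implies (2).
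\end{proof}

\begin{lemma}\label{lem:normals}
For every $\rho>0$ there exist $r_0>0$ and $C<\infty$, depending on $\rho$ and $V$, with the following property. If $0<r<r_0$, $x,\tilde x\in K$, $|x-\tilde x|\le2r$, and $n,\tilde n$ are unit vectors with $\langle n,\tilde n\rangle\ge0$ such that neither $B_\rho(x+\rho n)$ nor $B_\rho(\tilde x+\rho\tilde n)$ meets $K$, then
\[
|n-\tilde n|\le C\omega(x,10r).
\]
\end{lemma}

\begin{proof}
Assume $x=0$, and abbreviate $\omega:=\omega(0,10r)$ and $\tau:=r\omega$. Note that $r\le\omega$, and that $\omega$ is as small as needed if $r_0$ is small. Write $\tilde n=\beta e+\langle n,\tilde n\rangle n$ with $\beta\ge0$ and a unit vector $e\perp n$. The function
\[
u(y):=\frac{|y|^2}{2\rho}-\langle y,n\rangle
\]
is nonnegative on $K$. The aim is to find a point of $K$ in direction $e$ at which $u$ is of order $\tau$.

Apply Lemma~\ref{lem:mean} to $m\tau-u$, where $m:=4C_1$. If $C_1\omega\le\frac14$, the last term in that lemma is at most $m\tau/2$. It follows that
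\begin{equation}\label{eq:fraction}
\mu(B_r\cap\{u<m\tau\})\ge\frac{r^2}{2C_1}.
\end{equation}
Next, test \eqref{eq:first} with $\varphi^2\nabla u/(u+\tau)$, where $\varphi\in C^1_c(B_{10r})$ satisfies $0\le\varphi\le1$, $\varphi=1$ on $B_{8r}$, and $|\nabla\varphi|\le1/r$. Young's inequality, \eqref{eq:upper}, and \eqref{eq:L1} give
\begin{equation}\label{eq:log}
\int_{B_{8r}}\frac{|\nabla^\top u|^2}{(u+\tau)^2}\ud\mu\le\frac C{r^2}\mu(B_{10r})+\frac C\tau\int_{B_{10r}}(1+|H|)\ud\mu\le C .
\end{equation}

For $\Lambda\ge(m+1)^2$, choose $\psi\in C^1(\R,[0,1])$ with $\psi=1$ on $(-\infty,m\tau]$, $\psi=0$ on $[\Lambda\tau,\infty)$, and $|\psi'(t)|\le C/((t+\tau)\log\Lambda)$ for $t\ge0$. Denote by $y'$ the projection of $y$ onto the plane orthogonal to $n$. Let $0\le\zeta\le1$ be a smooth function of $y'$ with $\zeta=1$ for $|y'|\le r$, $\zeta=0$ for $|y'|\ge2r$, and $|\nabla\zeta|\le2/r$. Put
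\[
Y(y):=e\int_0^{5r}\zeta(y-te)\ud t .
\]
Then $\Div Y=\zeta-\zeta(\cdot-5re)$, $|Y|\le5r$, $|\uD Y|\le10$, and $Y=0$ for $|y'|\ge7r$.

Suppose $\Lambda\omega\le1$ and $32r\le\rho$. At each point of $K\cap\partial B_{8r}$, either $|y'|>7r$, or $|\langle y,n\rangle|>3r$ and hence $u>\Lambda\tau$. Thus $\chi_{B_{8r}}\psi(u)Y$ is of class $C^1$ near $K$ and can be used in \eqref{eq:first}. Since $Y$ is parallel to $e\perp n$,
\[
|\Div Y-\Div_VY|\le C|n^\top|\le C(|\nabla^\top u|+r).
\]
By \eqref{eq:log}, \eqref{eq:L1}, and the Cauchy--Schwarz inequality, it follows that
\begin{align*}
\int_{B_{8r}}\psi(u)\bigl(\zeta-\zeta(\cdot-5re)\bigr)\ud\mu
&\le C\int_{B_{8r}}\Bigl[\psi(u)(|\nabla^\top u|+r)+r|\psi'(u)||\nabla^\top u|+r|H|\Bigr]\ud\mu\\
&\le Cr^2\Bigl(\Lambda\omega+\frac1{\log\Lambda}\Bigr).
\end{align*}
Fix first $\Lambda$ and then $r_0$ so that the right hand side is less than $r^2/(2C_1)$. By \eqref{eq:fraction}, there is $z\in K\cap B_{8r}$ with $\psi(u(z))\zeta(z-5re)>0$. This point satisfies $\langle z,e\rangle\ge3r$ and $\langle z,n\rangle\ge-\Lambda\tau$.

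Finally, $u(\tilde x)\ge0$ implies $\langle\tilde x,n\rangle\le2r^2/\rho$. Since $z\notin B_\rho(\tilde x+\rho\tilde n)$,
\[
\frac{50r^2}\rho\ge\langle z-\tilde x,\tilde n\rangle\ge\beta r-\Lambda\tau-\frac{2r^2}\rho .
\]
Hence $|n-\tilde n|\le\sqrt2\beta\le C\omega$.
\end{proof}

\begin{prop}\label{prop:N}
Suppose $Z\subset K$ is a Borel set with $\mu(Z)=0$. Then $\SL^3$-almost no point of $\R^3\setminus K$ has a nearest point in $K$ that belongs to $Z$.
\end{prop}

\begin{proof}
The nearest point is unique almost everywhere, and it is continuous on the set where it is unique. By inner regularity, one may therefore assume that $Z$ is compact. By the coarea formula, it suffices to show for each $\rho>0$ that
\[
A:=\{y\in\R^3\colon\dist(y,Z)=\dist(y,K)=\rho\}
\]
is $\SH^2$-null. Let $\{x_i\}$ be a maximal $r$-separated subset of $Z$. Each point of $A$ has the form $x+\rho n$ with $x\in Z\cap B_r(x_i)$ for some $i$ and $|n|=1$. By Lemma~\ref{lem:normals}, those with a given $i$ and with $n$ in a given octant form a set of diameter at most $C\omega(x_i,11r)$. For small $r$, \eqref{eq:lower} gives $r^2\le C\mu(B_r(x_i))$. As the balls $B_{11r}(x_i)$ have bounded overlap,
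\[
\sum_i\omega(x_i,11r)^2\le C\int_{\{\dist(\cdot,Z)<11r\}}(1+|H|^2)\ud\mu\to0\qquad\text{as }r\to0.\qedhere
\]
\end{proof}

\begin{remark*}
Statements of this type originate with Almgren \cite{Almgren}. Related results are due to Sch\"atzle \cite{Schatzle04} for supercritical integrability of $H$, to Santilli \cite{Santilli} for bounded $H$, and to Menne \cite{Menne23} for convex hulls at the critical exponent. Estimate \eqref{eq:log} is the logarithmic estimate from Moser's proof of the Harnack inequality.
\end{remark*}

\section{Lower semi-continuity}\label{sec:lsc}

In this section, Theorem~\ref{T}\eqref{T:lsc} will be deduced from a tube estimate, Lemma~\ref{lem:tube}. Let $\alpha:=|c_0|$, and let $U$ be as in \eqref{eq:U}. For $x\in K_0$, each of the two balls in Lemma~\ref{lem:K0} lies in one component of $\R^3\setminus K$, and together they have Lebesgue density $1$ at $x$. Let $N(x)$ be the set of those unit normals whose ball lies in $U$. Then, almost everywhere on $K$,
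\[
\#N(x)=\sigma(x),\qquad\alpha\sum_{n\in N(x)}n=c_0\bn_E(x).
\]
Moreover, $\sigma=1$ exactly where $\theta$ is odd, so $\theta-\sigma$ is even and nonnegative. Abbreviate
\[
\int_N\phi:=\int_{K_0}\sum_{n\in N(x)}\phi(x,n)\ud\SH^2(x).
\]
Then \eqref{eq:F} becomes
\begin{equation}\label{eq:squares}
4\CF_{c_0}(V,E)=\int_N|H-\alpha n|^2+\int_K(\theta-\sigma)|H|^2\ud\SH^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:coercive}
\CF_{c_0}\ge0,\qquad\CW\le2\CF_{c_0}+\tfrac12c_0^2\CA .
\end{equation}

The function $d:=\dist(\cdot,K)$ is locally semiconcave in $U$, with $\uD^2d\le\mathrm{Id}/d$. Hence $\Delta d$ is a measure on $U$ with nonpositive singular part. Denote the density of its absolutely continuous part by $\Delta^ad$. Given $Y\in C^1_c(\R^3,\R^3)$ and $0<\rho\le1$, define $\lambda(x,n):=\alpha+\langle Y(x),n\rangle$ and
\[
I(V,E):=\int_N\bigl(\lambda-\langle H,n\rangle\bigr)_+^2,\qquad
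I_\rho(V,E):=\frac1\rho\int_{U\cap\{d<\rho\}}\bigl(\lambda(\cdot,\nabla d)+\Delta^ad\bigr)_+^2\ud\SL^3 .
\]

\begin{lemma}\label{lem:tube}
There is $C<\infty$, depending only on $c_0$ and $Y$, such that every volume varifold satisfies
\[
I_\rho(V,E)\le I(V,E)+C\rho\bigl(\CA(V)+\CW(V)\bigr),\qquad I(V,E)\le\liminf_{\rho\to0+}I_\rho(V,E).
\]
\end{lemma}

\begin{proof}
For $x\in K_{0,j}$ and $n\in N(x)$, let
\[
T(x,n):=\sup\{t\colon d(x+tn)=t\}>0 .
\]
Let $\kappa_1,\kappa_2$ be the principal curvatures of $S_j$ with respect to $n$, so that $h:=\kappa_1+\kappa_2=\langle H,n\rangle$. Since $x$ is a density point of $K\cap S_j$, every ball that touches $K$ at $x$ is tangent to $S_j$, and $t\kappa_i<1$ for $0<t<T$. The $C^1$-map $(x,t)\mapsto x+tn$ thus has the positive Jacobian $J(t)=(1-t\kappa_1)(1-t\kappa_2)$ for these $t$.

For $0<t<T$, the point $x+tn$ has $x$ as its only nearest point, and $\nabla d(x+tn)=n$. These points cover $\SL^3$-almost all of $U$. This follows from Proposition~\ref{prop:N} for $Z=K\setminus K_0$, because the graph $\{t=T\}$ is a null set by Fubini's theorem. On each of countably many measurable pieces, $\nabla d$ agrees with the unit normal field of the parallel surfaces of some $S_j$. That field is of class $C^1$ and has divergence $J'/J$. By the locality of approximate differentials \cite[Proposition 3.73, Theorem 3.83]{AFP}, $\Delta^ad=J'/J$ almost everywhere. The area formula now gives
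\[
I_\rho(V,E)=\int_N\frac1\rho\int_0^{\min\{T,\rho\}}\Bigl(\lambda(x+tn,n)+\frac{J'(t)}{J(t)}\Bigr)_+^2J(t)\ud t .
\]
Since $T>0$, $J(0)=1$, and $J'(0)=-h$, the second claim follows from Fatou's lemma.

Convexity of $\kappa\mapsto\kappa/(1-t\kappa)$ and the inequality of arithmetic and geometric means give
\[
-\frac{J'}J=\sum_{i=1}^2\frac{\kappa_i}{1-t\kappa_i}\ge\frac h{1-th/2},\qquad J\le\Bigl(1-\frac{th}2\Bigr)^2 .
\]
Hence the inner integrand is at most
\[
\bigl(\lambda(x+tn,n)(1-th/2)-h\bigr)_+^2\le(\lambda(x,n)-h)_+^2+C\rho(1+h^2),
\]
which proves the first claim.
\end{proof}

\begin{prop}\label{prop:I}
Suppose $(V_k,E_k)$ converges to $(V,E)$ and $\sup_k(\CA(V_k)+\CW(V_k))<\infty$. Then $I(V,E)\le\liminf_{k\to\infty}I(V_k,E_k)$.
\end{prop}

\begin{proof}
One may assume that $K\ne\varnothing$, that the lower limit is a limit, and that $|H_k|^2\mu_k$ converges to a finite measure. Every point of $K$ is a limit of points of $K_k$. By \eqref{eq:lower}, every accumulation point of the sets $K_k$ outside $K$ is an atom of the limit measure of mass at least $1/C_0$. Such points therefore form a finite set $P$. Let $0<\rho\le1$ satisfy $2\rho<\dist(P,K)$, and put $\Omega:=U\cap\{d<\rho\}$. Then $d_k\to d$ locally uniformly in $\Omega$.

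A closed ball in $\Omega$ misses $K_k$ for large $k$. Since $\chi_{E_k}\to\chi_E$, it lies in $\Omega_k:=U_k\cap\{d_k<\rho\}$ for large $k$. The $d_k$ are uniformly semiconcave on the ball, so $\nabla d_k\to\nabla d$ almost everywhere in $\Omega$. By Lemma~\ref{lem:tube}, the functions
\[
g_k:=\chi_{\Omega_k}\bigl(\lambda(\cdot,\nabla d_k)+\Delta^ad_k\bigr)_+
\]
are bounded in $L^2(\R^3)$. Let $g\ge0$ be the weak limit of a subsequence. As the singular part of $\Delta d_k$ is nonpositive, $\lambda(\cdot,\nabla d_k)+\Delta d_k\le g_k$ as distributions in $\Omega_k$. In the limit, $\lambda(\cdot,\nabla d)+\Delta d\le g$ as measures in $\Omega$. Passing to absolutely continuous parts and using Lemma~\ref{lem:tube},
\[
I_\rho(V,E)\le\frac1\rho\int g^2\ud\SL^3\le\limsup_{k\to\infty}I_\rho(V_k,E_k)\le\lim_{k\to\infty}I(V_k,E_k)+C\rho ,
\]
with $C$ independent of $\rho$. Now let $\rho\to0$ and apply Lemma~\ref{lem:tube} once more.
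\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}\eqref{T:lsc}]
The second inequality holds because $\sigma\le\theta$. For the first, one may assume that $\CF_{c_0}(V_k,E_k)$ has a finite limit. Then $\CW(V_k)$ is bounded by \eqref{eq:coercive}. For $Y\in C^1_c(\R^3,\R^3)$, the quantity
\[
L(V,E):=\int\bigl(2\langle H,Y\rangle-|Y|^2\bigr)\ud\mu-2c_0\int\langle Y,\bn_E\rangle\ud\SH^2
\]
is continuous under convergence, by \eqref{eq:first} and the divergence theorem. By \eqref{eq:squares}, every volume varifold satisfies
\[
4\CF_{c_0}=L+\int_N|H-Y-\alpha n|^2+\int_K(\theta-\sigma)|H-Y|^2\ud\SH^2\ge L+I .
\]
Proposition~\ref{prop:I} thus implies
\[
\lim_{k\to\infty}4\CF_{c_0}(V_k,E_k)\ge L(V,E)+\int_N\bigl(\alpha+\langle Y-H,n\rangle\bigr)_+^2 .
\]
As $Y\to H$ in $L^2(\mu,\R^3)$, the right hand side tends to
\[
\int|H|^2\ud\mu-2c_0\int\langle H,\bn_E\rangle\ud\SH^2+c_0^2\int_K\sigma\ud\SH^2=4\CF_{c_0}(V,E).\qedhere
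\]
\end{proof}

\section{Removal of self-intersections}

In this section, every Lipschitz immersion will be shown to be a strong limit of smoothly embedded surfaces (Proposition~\ref{prop:embed}). A smooth immersion has \emph{normal crossings} if the normals of the sheets through any point are linearly independent. Its multiple points then form double curves and finitely many triple points. Such immersions are dense in the $C^\infty$-topology \cite[Chapter III, \S3]{GG}.

\begin{lemma}[Bryant--Kusner surface]\label{lem:Boy}
There are planes $P_1,P_2,P_3$ through $0$ with linearly independent normals and the following property. For each $\varepsilon>0$, there is a smooth proper immersion of a connected surface into $\R^3$ which coincides with the three planes outside a ball, has Willmore energy less than $\varepsilon$, and has no point with more than two preimages.
\end{lemma}

\begin{proof}
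By \cite{Kusner} (see also \cite{Bryant}), the Weierstrass data
\[
g=\frac{z^2(z^3-\sqrt5)}{\sqrt5z^3+1},\qquad\frac{i(\sqrt5z^3+1)^2}{(z^6+\sqrt5z^3-1)^2}\ud z
\]
define a complete minimal immersion of the projective plane with three punctures, whose ends are embedded and flat. The ends are represented by the solutions of $z^3=(3-\sqrt5)/2$, where $g=-z^2$. Their normals are thus neither vertical nor horizontal, and are permuted by a rotation of order three about the vertical axis. Hence they are linearly independent. After a translation, the asymptotic planes $P_i$ meet at $0$.

The density at infinity is $3$ and the surface is not a cone. By the monotonicity formula, no point has three preimages. Each end is the graph over $P_i$ of a function $u_i$ with $|\uD^lu_i|\le C|x|^{-1-l}$ for $l\le2$. Cutting off the $u_i$ between the radii $R$ and $2R$ costs Willmore energy $O(R^{-4})$. For large $R$ this creates no triple points, since the points within distance $1$ of all three planes form a bounded set.
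\end{proof}

\begin{lemma}[Triple points]\label{lem:triple}
Every smooth immersion $f$ of a closed surface is a strong limit of smooth immersions of closed surfaces with normal crossings and without triple points. They can be chosen with connected image if $\im f$ is connected.
\end{lemma}

\begin{proof}
If $\im f$ is connected, first tilt $f$ slightly so that the sheets meet transversally at the contact points. The components of the domain are then linked by transversal intersections, and this persists under all modifications below. By density, one may assume that $f$ has normal crossings.

Suppose $0$ is a triple point. The signed distances to the three sheets provide an orientation preserving local diffeomorphism $\Psi$ with $\Psi(0)=0$ that maps the sheets into $P_1,P_2,P_3$. Let $A\colon[0,1]\to\mathrm{GL}(3,\R)$ be a smooth path from the identity to $\uD\Psi(0)$. For small $\delta>0$, choose a smooth $t_\delta\colon[0,\infty)\to[0,1]$ with $t_\delta=1$ on $[0,\delta^2]$, $t_\delta=0$ on $[\delta,\infty)$, and $r|t_\delta'(r)|+r^2|t_\delta''(r)|\le C/|\log\delta|$. Let $\zeta$ be a smooth cut-off function with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Put
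\[
\Phi_\delta(x):=A(t_\delta(|x|))x+\zeta(2|x|/\delta^2)\bigl(\Psi(x)-A(1)x\bigr).
\]
Then $\uD\Phi_\delta-A(t_\delta)\to0$ uniformly as $\delta\to0$. So $\Phi_\delta$ is a proper local diffeomorphism, and hence a diffeomorphism of $\R^3$. It is the identity outside $B_\delta$ and equals $\Psi$ near $0$. Moreover, $|\uD^2\Phi_\delta|\le C$ in $B_{\delta^2}$ and $|\uD^2\Phi_\delta|\le C/(|x||\log\delta|)$ elsewhere. The part of $\Phi_\delta\circ f$ in $B_\delta$ therefore has area $O(\delta^2)$ and Willmore energy at most
\[
C\int_{B_\delta}(1+|\uD^2\Phi_\delta|^2)\ud\mu\le\frac C{|\log\delta|}.
\]

Near $0$, the new immersion consists of the three planes. Replace them by a sufficiently small copy of the surface in Lemma~\ref{lem:Boy}. By scale invariance, this adds less than $\varepsilon$ to the Willmore energy. The enclosed set is unchanged outside $B_\delta$. When all triple points have been treated, no point has more than two preimages. For immersions of a closed surface this condition is $C^1$-open, so a final small perturbation restores normal crossings.
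\end{proof}

\begin{lemma}[Double curves]\label{lem:double}
Suppose $f$ is a smooth immersion of a closed surface with normal crossings and without triple points. Then $f$ is a strong limit of smoothly embedded closed surfaces, which are connected if $\im f$ is connected.
\end{lemma}

\begin{proof}
For $a,b>0$ with $a^2+b^2=1$, Scherk's singly periodic minimal surface is the zero set of
\[
Q_a(X,Y,Z):=a^2\cosh(X/a)-b^2\cosh(Y/b)-\cos Z .
\]
It is connected, and $\nabla Q_a\ne0$ on it. Let $a$ range over a compact subset of $(0,1)$. For a suitable $R$, the part of the surface with $|X|\ge R$ consists of the four graphs
\[
|Y|=\frac ba|X|+2b\log\frac ab+q_a(|X|,Z),
\]
where $q_a$ and its derivatives up to second order in $(a,X,Z)$ are $O(e^{-|X|})$.

The double points of $f$ form finitely many disjoint embedded circles, which are treated separately. Let $\Gamma$ be one of them, of length $L$. Near $\Gamma$, let $z\in\R/L\mathbb Z$ be the arc length parameter of the nearest point on $\Gamma$. Locally, choose signed distances $d_1,d_2$ to the two sheets such that $E_f=\{d_1d_2>0\}$. They are unique up to their order and a common sign. Hence
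\[
a:=\tfrac12|\nabla d_1-\nabla d_2|,\qquad b:=\tfrac12|\nabla d_1+\nabla d_2|,
\]
evaluated on $\Gamma$, are well defined positive functions of $z$ with $a^2+b^2=1$. The functions
\[
x:=\frac{d_1+d_2}{2b(z)},\qquad y:=\frac{d_1-d_2}{2a(z)}
\]
are well defined up to sign. In the local coordinates $(x,y,z)$, one has $\im f=\{a|y|=b|x|\}$, and the Euclidean metric has smooth coefficients $\delta_{ij}+O(|x|+|y|)$.

Let $\delta:=L/(2\pi k)$ for a large integer $k$, and let $\zeta$ be as in the previous proof. Near $\Gamma$, replace $\im f$ by the surface
\begin{align*}
&Q_{a(z)}(x/\delta,y/\delta,z/\delta)=0&&\text{for }|x|\le\sqrt\delta,\\
&|y|=\frac ba|x|+\delta\,\zeta\Bigl(\frac{|x|}{\sqrt\delta}\Bigr)\Bigl(2b\log\frac ab+q_a\Bigl(\frac{|x|}\delta,\frac z\delta\Bigr)\Bigr)&&\text{for }|x|\ge R\delta .
\end{align*}
The two descriptions agree where both apply. They are even in $x$ and in $y$, and $L$-periodic in $z$. They thus define a connected, smoothly embedded surface along $\Gamma$, which coincides with $\im f$ for $|x|\ge2\sqrt\delta$. The modified part has area $O(\sqrt\delta)$, and the enclosed set changes only within distance $O(\sqrt\delta)$ of $\Gamma$.

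It remains to bound the mean curvature independently of $\delta$. At a given point, compare with the scaled Scherk surface obtained by freezing $a$ at that point. This surface is minimal for the metric $\delta_{ij}$.

For $|x|\le R\delta$, the gradient of the defining function $\delta Q_{a(z)}(\cdot/\delta)$ is bounded above and away from zero. Freezing changes the gradient by $O(\delta)$ and the Hessian by $O(1)$. The frozen Hessian is $O(1/\delta)$, and the metric is $\delta_{ij}+O(\delta)$. Hence $H=O(1)$.

For $R\delta\le|x|\le\sqrt\delta$, freezing changes the gradient of the graph function by $O(|x|)$ and its Hessian by $O(1)$. The frozen Hessian is $O(\delta^{-1}e^{-|x|/\delta})$. Hence
\[
H=O\bigl(1+|x|\delta^{-1}e^{-|x|/\delta}\bigr)=O(1).
\]

For $|x|\ge\sqrt\delta$, the graph functions are bounded in $C^2$. Altogether, the modified part has Willmore energy $O(\sqrt\delta)$.
\end{proof}

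Lemmas \ref{lem:smooth}, \ref{lem:triple}, \ref{lem:double}, a diagonal argument, and Lemma~\ref{lem:strong} give the following.

\begin{prop}\label{prop:embed}
Every Lipschitz immersion $f$ is a strong limit of smoothly embedded closed surfaces $\Sigma_k$, which are connected if $\im f$ is connected. In particular, $\CH_{c_0}(\Sigma_k)\to\CH_{c_0}(f)$ for all $c_0\in\R$.
\end{prop}

\section{Corrugations}

In this section, the energy gap in \eqref{eq:F} is realised within the class of Lipschitz immersions. This completes the proof of Theorem~\ref{T}.

\begin{prop}\label{prop:corr}
Suppose $c_0\in\R$ and $f\colon M\to\R^3$ is a Lipschitz immersion. Then there are Lipschitz immersions $g_k$ with $g_k\to f$ in $W^{1,\infty}(M,\R^3)$ and
\[
\limsup_{k\to\infty}\CH_{c_0}(g_k)\le\CF_{c_0}(f).
\]
They can be chosen with connected image if $\im f$ is connected.
\end{prop}

\begin{proof}
The notation of Section~\ref{sec:lsc} is used for $(V_f,E_f)$. One may assume $\alpha=|c_0|>0$. Let $0<\varepsilon<\frac12$. Constants $C$ do not depend on $\varepsilon$.

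\emph{Choice of balls.} Fix a countable base of the topology of $M$. For $\mu$-almost every $x_0\in K_0$, the fibre $f^{-1}(x_0)$ consists of $\theta_0:=\theta(x_0)$ points. They have disjoint neighbourhoods $D_1,\dots,D_{\theta_0}$ from the base, and $f^{-1}(\bar B_r(x_0))\subset\bigcup_iD_i$ for small $r$. Let $e$ be a unit normal at $x_0$. Denote by $G$ the set of all $x\in K_0\cap B_{(1-\varepsilon)r}(x_0)$ such that
\begin{enumerate}[(a)]
\item each $D_i$ contains exactly one preimage $p_i$ of $x$;
\item there is a unit normal $\nu$ at $x$ with $|\nu-e|<\varepsilon$;
\item for both signs, $\pm\nu\in N(x)$ if and only if $\pm e\in N(x_0)$.
\end{enumerate}
The tangent plane, $\sigma$, $\bn_E$, and the number of preimages in each member of the base are approximately continuous $\mu$-almost everywhere. So for almost every $x_0$ and all small $r$, one has $\mu(\bar B_r(x_0)\setminus G)\le3\varepsilon\mu(\bar B_r(x_0))$. By the Vitali covering theorem, there are finitely many disjoint closed balls of this kind, not containing the images of contact points, such that the union $G_*$ of their sets $G$ satisfies
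\begin{equation}\label{eq:bad}
\mu(K\setminus G_*)\le C\varepsilon .
\end{equation}

\emph{Construction.} Let $w$ be the odd $2$-periodic function with $w(t)=t(1-t)/2$ on $[0,1]$. It is of class $C^{1,1}$, with $|w|\le\frac18$ and $w''=-\sign w$ off the integers. Consider one of the balls $B=B_r(x_0)$, and let $m:=(\theta_0-\sigma(x_0))/2$. Let $w_1,\dots,w_{\theta_0}$ be the following functions:
\[
0\ \text{ if }-e\in N(x_0),\qquad l+w\ \text{ and }\ l-w\ \text{ for }l=1,\dots,m,\qquad m+1\ \text{ if }e\in N(x_0).
\]
Choose a unit vector $e'\perp e$ and $\varphi\in C^\infty_c(B,[0,1])$ with $\varphi=1$ on $B_{(1-\varepsilon)r}(x_0)$. For $\delta$ in a sequence tending to $0$, define
\[
g:=f+\alpha\delta^2\varphi(f)\,w_i\bigl(\langle f,e'\rangle/\delta\bigr)\,e\qquad\text{on }D_i\cap f^{-1}(B).
\]
Do the same in the other balls, and let $g:=f$ elsewhere. Then $g\to f$ in $W^{1,\infty}$ as $\delta\to0$. For small $\delta$, $g$ is a Lipschitz immersion that maps $f^{-1}(B)$ into $B$ and agrees with $f$ at the contact points. By the chain rule, almost everywhere on $D_i\cap f^{-1}(B)$,
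\begin{equation}\label{eq:Hg}
H_g=H_f+\alpha\varphi(f)\,w_i''\bigl(\langle f,e'\rangle/\delta\bigr)\,|e'^\top|^2e^\bot+O(\delta)(1+|\uD^2f|).
\end{equation}
Let $\theta_g$ and $U_g$ be the multiplicity and the set \eqref{eq:U} belonging to $g$, and put $n_g:=\sign(c_0)\,(\bn_{E_g}/\theta_g)\circ g$. Then $|n_g|\le1$ and
\begin{equation}\label{eq:energy-g}
4\CH_{c_0}(g)=\int_M\bigl(|H_g|^2-2\alpha\langle H_g,n_g\rangle+\alpha^2\bigr)\ud\mu_g .
\end{equation}
Where $\theta_g=1$, the vector $n_g$ is the unit normal that points into $U_g$.

\emph{The normals over $G$.} Almost every line parallel to $e$ meets $K$ in finitely many points. Along almost every such line, $\chi_{E_g}$ jumps exactly at the points of the reduced boundary, and the sign of the jump is that of $\langle\bn_{E_g},e\rangle$; see \cite[Theorem 3.108]{AFP}. By (b), the exceptional lines meet $G$ in a null set, and $w(\langle x,e'\rangle/\delta)\ne0$ for almost every $x\in G$.

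Thus, for almost every $x\in G$ and all small $\delta$, the points $g(p_i)=x+\alpha\delta^2w_ie$ are distinct and have multiplicity $1$. They are the only points of $\im g$ on a fixed short segment through $x$ in direction $e$. By \eqref{eq:homotopy} and (c), the part of the segment below these points lies in $U_g$ if and only if $-e\in N(x_0)$. In that case, the segment leaves $U_g$ at the sheet with $w_i=0$. In either case it then enters and leaves $U_g$ at each pair $l\pm w$. Finally, it enters $U_g$ at the sheet with $w_i=m+1$, if that sheet is present.

Consequently, as $\delta\to0$, the normals $n_g(p_i)$ of the $\sigma(x)$ unpaired sheets tend to the elements of $N(x)$. On the sheet with $w_i=l\pm w$,
\[
n_g(p_i)=\mp\sign(w)\,\nu+o(1)=w_i''\,\nu+o(1).
\]
Since $|e'^\top|^2e^\bot=\nu+O(\varepsilon)$, \eqref{eq:Hg} gives $H_g-\alpha n_g=H(x)+O(\varepsilon)+o(1)$ on each of the $\theta(x)-\sigma(x)$ paired sheets. Therefore
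\begin{equation}\label{eq:fibre}
\limsup_{\delta\to0}\sum_i|H_g-\alpha n_g|^2(p_i)\le\sum_{n\in N(x)}|H(x)-\alpha n|^2+(\theta-\sigma)(x)\bigl(|H(x)|+C\varepsilon\bigr)^2 .
\end{equation}

\emph{Conclusion.} By \eqref{eq:Hg}, the integrand in \eqref{eq:energy-g} has an integrable majorant independent of $\delta$. Its upper limit is at most $|H_f|^2+C(1+|H_f|)$ almost everywhere on $M$. Use this bound over $K\setminus G_*$, and use \eqref{eq:fibre} over $G_*$. Fatou's lemma, the area formula, \eqref{eq:squares}, and \eqref{eq:bad} then give
\[
\limsup_{\delta\to0}\CH_{c_0}(g)-\CF_{c_0}(f)\le C\int_{K\setminus G_*}(1+|H|)\ud\mu+C\varepsilon\int(1+|H|)\ud\mu\le C\sqrt\varepsilon .
\]
A diagonal sequence as $\varepsilon\to0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}\eqref{T:rec}]
The immersions $g_k$ of Proposition~\ref{prop:corr} converge to $(V,E)$ in view of \eqref{eq:homotopy}, and their areas converge. Apply Proposition~\ref{prop:embed} to each $g_k$ and pass to a diagonal sequence. This gives embedded surfaces $\Sigma_k$ converging to $(V,E)$, connected if $K$ is, with $\CA(\Sigma_k)\to\CA(V)$ and $\limsup_k\CH_{c_0}(\Sigma_k)\le\CF_{c_0}(V,E)$. By Part \eqref{T:lsc}, the energies converge to $\CF_{c_0}(V,E)$.
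\end{proof}

\section{Minimisation without genus bound}

In this section, Corollary~\ref{C} and Theorem~\ref{T:thin} are derived from Theorem~\ref{T}.

\begin{proof}[Proof of Corollary~\ref{C}]
The admissible class contains an ellipsoid. By \eqref{eq:coercive} and Lemma~\ref{lem:compact}, a translated minimising sequence stays in a fixed ball and has a convergent subsequence. The limit is admissible, and it is a minimiser by Theorem~\ref{T}\eqref{T:lsc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:thin}]
Abbreviate $e_j:=8\pi j+\min\{c_0,0\}^2a_0/(4j)$.

\emph{Upper bound.} Fix $j$ and a small $\varepsilon>0$. Let $S$ be the sphere of area $a_0/(2j)$ centred at $0$. Let $\varphi\ge0$ be a nonzero smooth function on $S$, supported in the cap of area $\varepsilon$ about the north pole. For $t\ge0$, let $f_t$ be the immersion that consists of $2j-1$ copies of $S$ and the surface $\{(1+t\varphi(x))x\colon x\in S\}$, rescaled to total area $a_0$. Its image is connected. Its volume $v(t)$ is continuous, vanishes at $t=0$, and is positive for $t>0$. Away from the cap, $\bn_{E_{f_t}}=0$, and $\sigma$ equals $0$ for $c_0\ge0$ and $2$ for $c_0<0$. Hence
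\[
\limsup_{t\to0+}\CF_{c_0}(f_t)\le e_j+C\varepsilon .
\]
It therefore suffices to prove $\eta(c_0,a_0,v(t))\le\CF_{c_0}(f_t)$ for small $t>0$.

Let $\Sigma_k$ be connected surfaces as in Theorem~\ref{T}\eqref{T:rec} for $f_t$. They lie in a fixed ball. Their area and volume will be corrected by M\"obius transformations. Let $\Phi_s$ be the local flow of the conformal vector field $X(x)=2x_3x-|x|^2(0,0,1)$. One has $\Div X=6x_3$, and the divergence of $X$ along any plane is $4x_3$. So the derivative of $\log(\CV^2/\CA^3)$ along $\Phi_s\circ f_t$ at $s=0$ equals
\[
12\Bigl(\frac1{v(t)}\int_{E_{f_t}}x_3\ud\SL^3-\frac1{a_0}\int x_3\ud\mu\Bigr).
\]
This is positive for small $t$, since the first mean stays above a positive constant and the second tends to $0$. By the intermediate value theorem, there are $s_k\to0$ such that $\Phi_{s_k}(\Sigma_k)$ has the isoperimetric ratio of $f_t$. After dilation by factors tending to $1$, these surfaces have area $a_0$ and volume $v(t)$.

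Let $e^{u_k}$ be the conformal factor of the resulting transformation. Then $u_k\to0$ in $C^1$ on the fixed ball, and the transformed surface has energy
\[
\frac14\int_{\Sigma_k}\bigl(\langle H_k,n_k\rangle-2\langle\nabla u_k,n_k\rangle-c_0e^{u_k}\bigr)^2\ud\mu_k=\CH_{c_0}(\Sigma_k)+o(1).
\]
This proves $\limsup_{v_0\to0+}\eta(c_0,a_0,v_0)\le\min_je_j$.

\emph{Lower bound.} Let $\Sigma_k$ be admissible surfaces of area $a_0$ with bounded energies and $\CV(\Sigma_k)\to0$. By \eqref{eq:coercive} and Lemma~\ref{lem:compact}, after translations a subsequence converges to a volume varifold $(V,\varnothing)$ of area $a_0$. Its multiplicity is even almost everywhere, and bounded by \eqref{eq:LY}. Let $2j$ be its essential supremum. Then $\CW(V)\ge8\pi j$ by \eqref{eq:LY}, and $\SH^2(K)\ge a_0/(2j)$. Along the subsequence, Theorem~\ref{T}\eqref{T:lsc} gives
\begin{equation}\label{eq:thin-lower}
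\liminf_{k\to\infty}\CH_{c_0}(\Sigma_k)\ge\CF_{c_0}(V,\varnothing)=\CW(V)+\tfrac12\min\{c_0,0\}^2\,\SH^2(K)\ge e_j .
\end{equation}
This proves \eqref{eq:thin}.

\emph{The limit shape.} Suppose the energies tend to the minimum in \eqref{eq:thin}. Then $j$ attains that minimum, and equality holds in \eqref{eq:thin-lower}. Thus $\CW(V)=8\pi j$ and $\theta=2j$ almost everywhere; for $c_0\ge0$ the latter follows from $j=1$. By \eqref{eq:LY},
\[
H(y)=-4\frac{(y-x)^\bot}{|y-x|^2}\qquad\text{for $(\mu\times\mu)$-almost all }(x,y).
\]
Fixing a suitable $y$ with $H(y)\ne0$, one sees that $K$ lies in a round sphere, say of radius $R$. By Theorem~\ref{thm:Menne}, $|H|=2/R$ almost everywhere. So $\CW(V)=8\pi j$ gives $\SH^2(K)=4\pi R^2$, and $K$ is the whole sphere.

\emph{The genus.} Suppose the genus stays bounded along a subsequence. By the Gauss--Bonnet theorem, the second fundamental forms are then bounded in $L^2$. Along sequences of connected embedded surfaces with this property and bounded area, $\CH_{c_0}$ itself is lower semi-continuous \cite[Theorem 7.6]{Scharrer}. The lower limit of the energies is thus at least
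\[
\CH_{c_0}(V,\varnothing)\ge8\pi+\frac{c_0^2a_0}4 .
\]
This exceeds $e_1$ if $c_0>0$, and it exceeds $e_2$ if $c_0<0$ and $c_0^2a_0>64\pi$. In these cases the genus must therefore tend to infinity.
\end{proof}

\begin{thebibliography}{BDMP93}

\bibitem[Alm86]{Almgren} F.~Almgren. Optimal isoperimetric inequalities. \emph{Indiana Univ. Math. J.} 35 (1986), 451--547.

\bibitem[AFP00]{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem[BDMP93]{BDP} G.~Bellettini, G.~Dal Maso, M.~Paolini. Semicontinuity and relaxation properties of a curvature depending functional in 2D. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 20 (1993), 247--297.

\bibitem[BM10]{BM} G.~Bellettini, L.~Mugnai. Approximation of Helfrich's functional via diffuse interfaces. \emph{SIAM J. Math. Anal.} 42 (2010), 2402--2433.

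\bibitem[BLS20]{BLS} K.~Brazda, L.~Lussardi, U.~Stefanelli. Existence of varifold minimizers for the multiphase Canham--Helfrich functional. \emph{Calc. Var. Partial Differential Equations} 59 (2020), Paper No. 93.

\bibitem[Bry88]{Bryant} R.~Bryant. Surfaces in conformal geometry. \emph{Proc. Sympos. Pure Math.} 48 (1988), 227--240.

\bibitem[Can70]{Canham} P.~B. Canham. The minimum energy of bending as a possible explanation of the biconcave shape of the human red blood cell. \emph{J. Theoret. Biol.} 26 (1970), 61--81.

\bibitem[Eic20]{Eichmann} S.~Eichmann. Lower semicontinuity for the Helfrich problem. \emph{Ann. Global Anal. Geom.} 58 (2020), 147--175.

\bibitem[Fed69]{Federer} H.~Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem[GG73]{GG} M.~Golubitsky, V.~Guillemin. \emph{Stable mappings and their singularities}. Springer, 1973.

\bibitem[GB93]{GB} K.~Gro{\ss}e-Brauckmann. New surfaces of constant mean curvature. \emph{Math. Z.} 214 (1993), 527--565.

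\bibitem[HK78]{HK} E.~Heintze, H.~Karcher. A general comparison theorem with applications to volume estimates for submanifolds. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 11 (1978), 451--470.

\bibitem[Hel73]{Helfrich} W.~Helfrich. Elastic properties of lipid bilayers: theory and possible experiments. \emph{Z. Naturforsch. C} 28 (1973), 693--703.

\bibitem[Kap97]{Kapouleas} N.~Kapouleas. Complete embedded minimal surfaces of finite total curvature. \emph{J. Differential Geom.} 47 (1997), 95--169.

\bibitem[Kus87]{Kusner} R.~Kusner. Conformal geometry and complete minimal surfaces. \emph{Bull. Amer. Math. Soc. (N.S.)} 17 (1987), 291--295.

\bibitem[KL12]{KL} E.~Kuwert, Y.~Li. $W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$. \emph{Comm. Anal. Geom.} 20 (2012), 313--340.

\bibitem[KS04]{KS} E.~Kuwert, R.~Sch\"atzle. Removability of point singularities of Willmore surfaces. \emph{Ann. of Math. (2)} 160 (2004), 315--357.

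\bibitem[Men13]{Menne13} U.~Menne. Second order rectifiability of integral varifolds of locally bounded first variation. \emph{J. Geom. Anal.} 23 (2013), 709--763.

\bibitem[Men23]{Menne23} U.~Menne. A sharp lower bound on the mean curvature integral with critical power for integral varifolds. Preprint, 2023.

\bibitem[MBF94]{MBF} X.~Michalet, D.~Bensimon, B.~Fourcade. Fluctuating vesicles of nonspherical topology. \emph{Phys. Rev. Lett.} 72 (1994), 168--171.

\bibitem[MS20]{MS} A.~Mondino, C.~Scharrer. Existence and regularity of spheres minimising the Canham--Helfrich energy. \emph{Arch. Ration. Mech. Anal.} 236 (2020), 1455--1485.

\bibitem[San20]{Santilli} M.~Santilli. Normal bundle and Almgren's geometric inequality for integral varifolds of bounded mean curvature. \emph{Bull. Math. Sci.} 10 (2020), 2050008.

\bibitem[Sch23]{Scharrer} C.~Scharrer. Properties of surfaces with spontaneous curvature. arXiv:2310.19935, 2023.

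\bibitem[Sch04]{Schatzle04} R.~Sch\"atzle. Quadratic tilt-excess decay and strong maximum principle for varifolds. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 3 (2004), 171--231.

\bibitem[Sch09]{Schatzle09} R.~Sch\"atzle. Lower semicontinuity of the Willmore functional for currents. \emph{J. Differential Geom.} 81 (2009), 437--456.

\bibitem[SU83]{SU} R.~Schoen, K.~Uhlenbeck. Boundary regularity and the Dirichlet problem for harmonic maps. \emph{J. Differential Geom.} 18 (1983), 253--268.

\bibitem[Sim83]{Simon83} L.~Simon. \emph{Lectures on geometric measure theory}. Australian National University, 1983.

\bibitem[Sim93]{Simon93} L.~Simon. Existence of surfaces minimizing the Willmore functional. \emph{Comm. Anal. Geom.} 1 (1993), 281--326.

\end{thebibliography}
\end{document}
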